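\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\q}{\mathbf q}
\newcommand{\vp}{\varphi}
\newcommand{\Det}{\operatorname{det}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\title[Sylvester's identity with arbitrary parameters]{Non-commutative Sylvester's identity with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konvalinka proved Sylvester's identity for $\q$-right-quantum matrices when the parameters joining the two blocks are all equal. We remove this assumption by inserting shift operators into the Schur complement, and we determine exactly when the shifts can be avoided. We then extend the identity from quantum exterior algebras to all twisted tensor products of graded algebras, and prove a converse.
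\end{abstract}

\maketitle

\section{Introduction} \label{intro}

\subsection{Sylvester's identity and its right-quantum analogue.}
Let $A=(a_{ij})_{m\times m}$ and fix $0<n<m$. Call the indices in $[n]=\{1,\ldots,n\}$ \emph{low} and the others \emph{high}. The letters $\alpha,\beta,\gamma,\delta,\varepsilon$ always stand for low indices. Write $A_0$ and $A_1$ for the low and the high diagonal block, $a_{i*}$ for the row $(a_{i1},\ldots,a_{in})$, and $a_{*j}$ for the column with entries $a_{1j},\ldots,a_{nj}$. If the entries commute, Sylvester's identity \cite{bareiss} for $I-A$ amounts to
$$\Det^{-1}(I-A_0)\cdot\Det(I-A)=\Det(I-S),$$
where $S$ is the Schur complement, with entries
$$s_{ij}=a_{ij}+a_{i*}(I-A_0)^{-1}a_{*j}\qquad(i,j>n).$$

Choose $q_{ij}\in\C\setminus\{0\}$ for $i<j$, and put $q_{ii}=1$, $q_{ji}=q_{ij}^{-1}$. The matrix $A$ is \emph{$\q$-right-quantum} if
\begin{equation}\label{rq}
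a_{ik}a_{jl}-q_{ij}^{-1}a_{jk}a_{il}=q_{kl}q_{ij}^{-1}a_{jl}a_{ik}-q_{kl}a_{il}a_{jk}
\end{equation}
for all $i\ne j$ and all $k,l$. For $k=l$ this reads $a_{jk}a_{ik}=q_{ij}a_{ik}a_{jk}$. Let $\R_\q$ be the algebra of formal power series in the $a_{ij}$ modulo these relations. For $J=\{j_1<\cdots<j_k\}$ and $|K|=k$, put
$$\Det_\q A_{KJ}=\sum\Bigl(\prod_{p<r,\ i_p>i_r}(-q_{i_ri_p}^{-1})\Bigr)a_{i_1j_1}\cdots a_{i_kj_k},$$
summed over the orderings $i_1\cdots i_k$ of $K$, and put
$$\Det_\q(I-A)=\sum_J(-1)^{|J|}\Det_\q A_{JJ}.$$
The same definitions apply to matrices indexed by the low or by the high indices. For sets $K,J$ of high indices of equal size, let
$$D_{KJ}=\sum_{P\subseteq[n]}(-1)^{|P|}\Det_\q A_{P\cup K,\,P\cup J},\qquad c_{ij}=\Det_\q^{-1}(I-A_0)\cdot D_{\{i\}\{j\}}.$$
Thus $-D_{\{i\}\{j\}}$ is the $\q$-determinant of $I-A_0$ bordered by $-a_{i*}$, $-a_{*j}$ and $-a_{ij}$, and $C=(c_{ij})_{i,j>n}$ is the matrix called $C^\q$ in \cite{kon}.

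\begin{thm}[Konvalinka {\cite[Theorem 1.3]{kon}}]\label{old}
If $q_{\beta j}$ has the same value for all low $\beta$ and all high $j$, then
\begin{equation}\label{plain}
\Det_\q^{-1}(I-A_0)\cdot\Det_\q(I-A)=\Det_\q(I-C).
\end{equation}
\end{thm}

Later versions of Sylvester's identity are due to Chervov, Falqui and Rubtsov \cite{cfr} for $\q=1$, to the same authors with Silantyev \cite{cfrs} for one parameter, and to Jing, Liu and Zhang \cite{jlz} for many parameters. They concern the determinant of a matrix that is itself right-quantum. Since $I-A$ is $\q$-right-quantum only when all $q_{ij}=1$, they leave the hypothesis of Theorem \ref{old} in place. See Section \ref{final} for a comparison.

\subsection{Main results.}
For high $i$, let $Q_i=\diag(q_{1i},\ldots,q_{ni})$. Let the \emph{shift} $\theta_i$ be the automorphism of $\R_\q$ that divides each low column $\beta$ of $A$ by $q_{\beta i}$ and fixes the high columns. It exists because \eqref{rq} is homogeneous in every column. The shifts generate an abelian group $\Gamma$ of automorphisms. We work in the skew group algebra $\R_\q\rtimes\Gamma$, where $\theta r=\theta(r)\theta$, and write $\theta_K=\prod_{i\in K}\theta_i$.

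\begin{thm}[$\q$-right-quantum Sylvester's identity, arbitrary $\q$]\label{main}
For every choice of the parameters, the matrix $\widehat C=(c_{ij}\theta_i\theta_j^{-1})_{i,j>n}$ is $\q$-right-quantum, and
$$\Det_\q^{-1}(I-A_0)\cdot\Det_\q(I-A)=\Det_\q(I-\widehat C).$$
Moreover, $c_{ij}=a_{ij}+a_{i*}(Q_i-A_0)^{-1}a_{*j}$, and all minors of $\widehat C$ are given by
$$\Det_\q\widehat C_{KJ}=\Det_\q^{-1}(I-A_0)\cdot D_{KJ}\,\theta_K\theta_J^{-1}.$$
\end{thm}

Moved to the right, the shifts cancel in every principal minor. The identity therefore takes place in $\R_\q$.

\begin{exm}
For $n=1$ and $m=3$, the right-hand side is
$$1-c_{22}-c_{33}+c_{22}c_{33}-q_{23}^{-1}c_{32}\bigl(a_{23}+a_{21}(q_{13}-a_{11})^{-1}a_{13}\bigr).$$
The last factor is $c_{23}$ with $q_{12}$ replaced by $q_{13}$.
\end{exm}

One would prefer a $\q$-right-quantum matrix with entries in $\R_\q$ itself. In general there is none, however the higher terms of its entries are chosen.

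\begin{thm}\label{sharp}
The following are equivalent:
\begin{enumerate}
\item $q_{\beta i}=q_{\beta j}$ for all low $\beta$ and all high $i,j$;
\item the identity \eqref{plain} holds;
\item $C$ is $\q$-right-quantum;
\item there is a $\q$-right-quantum matrix $B=(b_{ij})_{i,j>n}$ over $\R_\q$, with $b_{ij}=a_{ij}+(\text{terms of degree}\ge2)$, such that \eqref{plain} holds with $B$ in place of $C$.
\end{enumerate}
\end{thm}

Condition (1) allows $n$ different values of $q_{\beta j}$. So the hypothesis of Theorem \ref{old}, described as necessary at the end of \cite[\S9]{kon}, is necessary only for $n=1$ (the case examined there).

\medskip

Our last theorem dispenses with the parameters altogether; precise definitions are in Section \ref{alg}. Every graded algebra $E$ with generators $x_1,\ldots,x_m$ has its \emph{Manin matrices} $A$ and a determinant $\Det_E(I-A)$. For the quantum exterior algebra these are the notions above. Suppose that $E$ is a \emph{twisted tensor product} of the subalgebras $U$ and $W$ generated by the low and by the high generators. Let $Z$ be the generic Manin matrix for $U$, with entries commuting with those of $A$, and let $S(Z)$ have the entries
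\begin{equation}\label{schur}
s_{ij}(Z)=a_{ij}+a_{i*}Z(I-A_0Z)^{-1}a_{*j}\qquad(i,j>n).
\end{equation}
In Section \ref{ttp} we define two matrices $\Theta,\Theta'$ of shift operators. They act on the variable $Z$ and depend only on $E$.

\begin{thm}[Sylvester's identity for twisted tensor products]\label{general}
Let $E$ be a twisted tensor product of $U$ and $W$, and let $A$ be a Manin matrix for $E$. Then $\Theta S(Z)\Theta'$ is a Manin matrix for $W$, and
$$\Det_U^{-1}(I-A_0)\cdot\Det_E(I-A)=\Bigl(\Det_W\bigl(I-\Theta S(Z)\Theta'\bigr)\,1\Bigr)\Big|_{Z=I}.$$
\end{thm}

On the right, the operator is applied to the constant $1$, and then $Z$ is set to $I$. The algebras $U$ and $W$ need not be quadratic, Koszul or finite-dimensional. Conversely, a bigraded algebra for which the identity holds with both choices of pivot block, even just for block-diagonal $A$, must be a twisted tensor product (Proposition \ref{converse}).

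\medskip

The three theorems rest on a recursion for a partial trace, proved in Section \ref{rec}. We apply it first to twists that need no shifts (Section \ref{const}), then to quantum exterior algebras (Section \ref{qij}), and then in general (Section \ref{ttp}). Theorem \ref{sharp} and the converse are proved in Section \ref{nec}.

\section{Algebraic framework}\label{alg}

\subsection{Series and matrices.}
The entries of $A$ are elements of degree $1$ in a complete graded $\C$-algebra $\R=\prod_{d\ge0}\R_d$, such as $\R_\q$. Any matrix can be put in this form by multiplying it by a formal variable. Series with constant term $1$ are invertible.

Let $E=\bigoplus_{k\ge0}E_k$ be a graded algebra with $E_0=\C$, generated by a basis $x_1,\ldots,x_m$ of $E_1$. Following \cite{manin,sil}, an $m\times m$ matrix $B$ over an algebra $\mathcal B$ is a \emph{Manin matrix for $E$} if
$$x_j\longmapsto\sum_i x_i\otimes b_{ij}$$
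extends to an algebra homomorphism $\vp_B\colon E\to E\otimes\mathcal B$. If $B$ and $B'$ are Manin matrices and the entries of $B$ commute with those of $B'$, then $BB'$ is a Manin matrix, with $\vp_{BB'}=\vp_B\vp_{B'}$. The \emph{generic} Manin matrix is the one whose entries satisfy only the relations required by the definition.

\subsection{Determinants.}
The restriction of $\vp_B$ to $E_k$ is a square matrix over $\mathcal B$. Put
$$\Det_E(I-B)=\sum_{k\ge0}(-1)^k\tr(\vp_B|E_k).$$
In our applications, either the sum is finite or its $k$-th term has degree at least $k$ in the entries of $A$.

The \emph{quantum exterior algebra} $\Lambda$ has the relations $x_i^2=0$ and $x_jx_i=-q_{ij}^{-1}x_ix_j$. The increasing products $x_J$, $J\subseteq[m]$, form a basis. If $y_k=\sum_ix_i\otimes a_{ik}$, then the coefficient of $x_ix_j$ in $y_ky_l+q_{kl}y_ly_k$ is the difference of the two sides of \eqref{rq}. So the Manin matrices for $\Lambda$ are the $\q$-right-quantum matrices. For such a matrix,
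\begin{equation}\label{minors}
\vp_A(x_J)=\sum_Kx_K\otimes\Det_\q A_{KJ},\qquad \Det_\Lambda(I-A)=\Det_\q(I-A).
\end{equation}

\subsection{Twisted tensor products.}
Let $U$ and $W$ be the subalgebras of $E$ generated by the low and by the high generators. Call $E$ \emph{bigraded} if it is graded by the number of low letters and by the number of high letters separately. In that case, setting the high letters to $0$ is a homomorphism $E\to U$. It follows that if $A$ is a Manin matrix for $E$, then $A_0$ is one for $U$. Likewise, $A_1$ is one for $W$.

A bigraded $E$ is a \emph{twisted tensor product} if both multiplication maps $U\otimes W\to E$ and $W\otimes U\to E$ are bijective. (In the language of \cite{csv}, the twisting map is graded and invertible.) The algebra $\Lambda$ is an example, for every $\q$ and $n$. For a twisted tensor product there are unique degree-preserving linear maps $L_{\gamma\beta},M_{\delta\alpha}\in\End(W)$ such that, for $w\in W_k$,
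\begin{equation}\label{LM}
wx_\beta=(-1)^k\sum_\gamma x_\gamma L_{\gamma\beta}(w),\qquad x_\alpha w=(-1)^k\sum_\delta M_{\delta\alpha}(w)x_\delta.
\end{equation}
Moving a low letter past $ww'$ in two steps gives
\begin{equation}\label{mult}
\begin{aligned}
L_{\gamma\beta}(ww')&=\sum_\varepsilon L_{\gamma\varepsilon}(w)L_{\varepsilon\beta}(w'),\\
M_{\delta\alpha}(ww')&=\sum_\varepsilon M_{\varepsilon\alpha}(w)M_{\delta\varepsilon}(w').
\end{aligned}
\end{equation}

\begin{lemma}\label{LMmanin}
The matrix $L=(L_{\gamma\beta})$ over $\End(W)^{\mathrm{op}}$ and the matrix $M=(M_{\delta\alpha})$ over $\End(W)$ are Manin matrices for $U$.
\end{lemma}
\begin{proof}
For $w\in W_k$, iterating \eqref{LM} gives
\begin{align*}
wx_{\beta_1}\cdots x_{\beta_p}&=(-1)^{kp}\sum x_{\gamma_1}\cdots x_{\gamma_p}\,L_{\gamma_p\beta_p}\cdots L_{\gamma_1\beta_1}(w),\\
x_{\beta_1}\cdots x_{\beta_p}w&=(-1)^{kp}\sum M_{\gamma_1\beta_1}\cdots M_{\gamma_p\beta_p}(w)\,x_{\gamma_1}\cdots x_{\gamma_p}.
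\end{align*}
Take a linear combination of the words $x_{\beta_1}\cdots x_{\beta_p}$ that vanishes in $U$. The corresponding combinations of the right-hand sides vanish in $E$, hence in $U\otimes W$ and in $W\otimes U$, respectively. This is the Manin condition.
\end{proof}

\section{A recursion for the partial trace}\label{rec}

Let $E$ be a twisted tensor product and $A$ a Manin matrix for $E$. Let $Z=(z_{\alpha\gamma})$ be any Manin matrix for $U$, with entries in an algebra $H$, and put $\HH=\prod_d(\R_d\otimes H)$. Sections \ref{const} and \ref{qij} use only $H=\C$ and $Z=I$. Write $\rho_h$ for right multiplication by $x_h$.

Choose a basis $\mathbf B_p$ of $U_p$ for each $p$, and let $u^*$ be the functional on $U$ dual to the basis element $u$. Since $E=U\otimes W$, we have maps $u^*\otimes1\colon E\to W$. For $e\in E_k$, define
$$\Phi(e)=\sum_{p\ge0}(-1)^p\sum_{u\in\mathbf B_p}(u^*\otimes1)\,\vp_A\bigl(\vp_Z(u)\,e\bigr)\ \in\ W_k\otimes\HH.$$
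The $p$-th term has degree $p+k$ in the entries of $A$. In particular, the series converges and $\Phi(1)$ has constant term $1$. Computing traces in a basis of products $uw$, we see that for $Z=I$,
\begin{equation}\label{traces}
\Phi(1)=\Det_U(I-A_0),\qquad\sum_k(-1)^k\tr(\Phi|W_k)=\Det_E(I-A).
\end{equation}

The key observation is that a low letter produced at the right end of a word can be carried around the trace to the left end.

\begin{lemma}\label{cyc}
For $e\in E_{k-1}$ and $1\le h\le m$,
$$\Phi(ex_h)=\sum_{i>n}\Phi(e)x_i\,a_{ih}+(-1)^{k-1}\sum_{\alpha,\beta,\gamma}L_{\gamma\beta}\bigl(\Phi(x_\alpha e)\bigr)\,z_{\alpha\gamma}\,a_{\beta h}.$$
\end{lemma}
\begin{proof}
Put $T(u)=\vp_A(\vp_Z(u)e)$, which is linear in $u$. Since $\vp_A$ is a homomorphism,
$$\Phi(ex_h)=\sum_{h'=1}^m\Bigl(\sum_p(-1)^p\sum_{u\in\mathbf B_p}(u^*\otimes1)\bigl(T(u)x_{h'}\bigr)\Bigr)a_{h'h}.$$
If $h'=i$ is high, then $\rho_i$ commutes with $u^*\otimes1$, and the expression in large parentheses is $\Phi(e)x_i$.

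Let $h'=\beta$ be low and $u\in\mathbf B_p$. Only the component of $T(u)$ in $U_{p-1}W_k$ contributes, and there is none for $p=0$. By \eqref{LM},
$$(u^*\otimes1)\bigl(T(u)x_\beta\bigr)=(-1)^k\sum_\gamma(u^*\rho_\gamma\otimes L_{\gamma\beta})\,T(u).$$
We have
$$\sum_{u\in\mathbf B_p}u\otimes u^*\rho_\gamma=\sum_{v\in\mathbf B_{p-1}}vx_\gamma\otimes v^*,$$
because both tensors represent the map $\rho_\gamma\colon U_{p-1}\to U_p$. So the expression in large parentheses equals
$$(-1)^{k-1}\sum_\gamma L_{\gamma\beta}\Bigl(\sum_{p\ge1}(-1)^{p-1}\sum_{v\in\mathbf B_{p-1}}(v^*\otimes1)\,T(vx_\gamma)\Bigr).$$
Since $\vp_Z$ is a homomorphism, $T(vx_\gamma)=\sum_\alpha\vp_A(\vp_Z(v)x_\alpha e)z_{\alpha\gamma}$. Hence the argument of $L_{\gamma\beta}$ is $\sum_\alpha\Phi(x_\alpha e)z_{\alpha\gamma}$.
\end{proof}

For a linear map $f\colon W_l\to W_k\otimes\HH$ and $a\in\R$, define
\begin{equation}\label{star}
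f*a=fa,\qquad f*z_{\delta\beta}=\sum_{\alpha,\gamma}(L_{\gamma\beta}\circ f\circ M_{\delta\alpha})\,z_{\alpha\gamma}.
\end{equation}
On the right-hand sides, $a$ and $z_{\alpha\gamma}$ multiply the coefficients from the right. The two kinds of operators commute. We regard \eqref{schur} as a series in the letters $a$ and $z$, and let it act letter by letter, from left to right. Let $\Psi_k$ be the restriction to $W_k$ of $\Psi=\Phi(1)^{-1}\Phi$.

\begin{thm}\label{recursion}
We have $\Psi_0(1)=1$, and for $k\ge1$ and high $j$,
\begin{equation}\label{recur}
\Psi_k\,\rho_j=\sum_{i>n}(\rho_i\Psi_{k-1})*s_{ij}(Z).
\end{equation}
If $Z=I$, then
\begin{equation}\label{ratio}
\Det_U^{-1}(I-A_0)\cdot\Det_E(I-A)=\sum_k(-1)^k\tr\Psi_k.
\end{equation}
\end{thm}
\begin{proof}
Define maps $G_h,F_h\colon W_{k-1}\to W_k\otimes\HH$ for $1\le h\le m$ by
$$G_h(w)=\Phi(wx_h),\qquad F_i(w)=\Phi(w)x_i\quad(i>n),\qquad F_\beta=\sum_\delta G_\delta*z_{\delta\beta}.$$
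By \eqref{LM}, $(-1)^{k-1}\Phi(x_\alpha w)=\sum_\delta G_\delta(M_{\delta\alpha}w)$. So Lemma \ref{cyc} says that
\begin{equation}\label{GF}
G_h=\sum_{h'=1}^mF_{h'}\,a_{h'h}\qquad(1\le h\le m).
\end{equation}
Substitute the equations with low $h$ into the definition of $F_\beta$. For the row vector $F_*=(F_1,\ldots,F_n)$ this gives
$$F_**(I-A_0Z)=\sum_{i>n}F_i*a_{i*}Z,$$
and so $F_*=\sum_{i>n}F_i*a_{i*}Z(I-A_0Z)^{-1}$. Now \eqref{GF} with $h=j$ becomes $G_j=\sum_{i>n}F_i*s_{ij}(Z)$. Left multiplication by $\Phi(1)^{-1}$ commutes with the operators \eqref{star}, and \eqref{recur} follows. Equation \eqref{ratio} is a restatement of \eqref{traces}.
\end{proof}

\section{Constant twist case}\label{const}

When all high generators twist $U$ in the same way, the identity keeps its classical form.

\begin{thm}\label{constant}
Let $E$ be a twisted tensor product in which
$$x_jx_\beta=-\sum_\gamma\sigma_{\gamma\beta}\,x_\gamma x_j\qquad(j>n)$$
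for an invertible complex matrix $\sigma$ independent of $j$. If $A$ is a Manin matrix for $E$, then $S(\sigma)$ is a Manin matrix for $W$, and
$$\Det_U^{-1}(I-A_0)\cdot\Det_E(I-A)=\Det_W(I-S(\sigma)).$$
\end{thm}
\begin{proof}
Take $Z=I$. On $W_k$, the matrices $L$ and $M$ are the complex matrices $\sigma^k$ and $\sigma^{-k}$. Therefore $f*z_{\delta\beta}=\sigma_{\delta\beta}f$ for every $f\colon W_{k-1}\to W_k\otimes\R$, and \eqref{recur} reads
$$\Psi(wx_j)=\Psi(w)\sum_{i>n}x_i\otimes s_{ij}(\sigma).$$
Thus $\Psi$ is a homomorphism on $W$, namely $\vp_{S(\sigma)}$. Now use \eqref{ratio}.
\end{proof}

The cases $\sigma=-I$ and $\sigma=I$ cover the ordinary and the signed tensor product of any two graded algebras. Theorem \ref{old} is the case of $E=\Lambda$ and a scalar $\sigma$, once $c_{ij}$ is identified as in Theorem \ref{main}.

\section{$q_{ij}$-right-quantum analogue}\label{qij}

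\begin{proof}[Proof of Theorem \ref{main}]
Take $E=\Lambda$, $\R=\R_\q$ and $Z=I$. Below, $J,K,N$ are sets of high indices and $Q_J=\prod_{j\in J}Q_j$. By \eqref{minors},
$$\Psi(x_J)=\sum_Kx_K\otimes\Psi_{KJ},\qquad\Psi_{KJ}=\Det_\q^{-1}(I-A_0)\cdot D_{KJ}.$$
Since $x_jx_\beta=-q_{\beta j}^{-1}x_\beta x_j$, the matrices $L$ and $M$ act on $x_J$ as $Q_J^{-1}$ and $Q_J$. Suppose that $f$ sends $x_J$ into $x_N\otimes\R_\q$ and kills the other basis vectors. Then the letters $z$ act on $f$ as the entries of the diagonal matrix $Q_JQ_N^{-1}$. So $s_{ij}(Z)$ acts on $f$ as right multiplication by
$$s_{ij}(Q_JQ_N^{-1})=(\theta_N\theta_J^{-1})(s_{ij}).$$
The recursion \eqref{recur} therefore says that, for all $J$ and all high $j$,
\begin{equation}\label{diagrec}
\Psi(x_Jx_j)=\sum_K\sum_{i>n,\ i\notin K}x_Kx_i\otimes\Psi_{KJ}\cdot(\theta_K\theta_i\theta_J^{-1})(s_{ij}).
\end{equation}

Define a linear map $\psi\colon W\to W\otimes(\R_\q\rtimes\Gamma)$ by
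$$\psi(x_J)=\sum_Kx_K\otimes\Psi_{KJ}\,\theta_K\theta_J^{-1}.$$
For each $N$, multiply the coefficient of $x_N$ in \eqref{diagrec} on the right by $\theta_N\theta_J^{-1}\theta_j^{-1}$. The left-hand side becomes $\psi(x_Jx_j)$; if $j\in J$, it is zero before and after. On the right-hand side $N=K\cup\{i\}$, and we get
$$\sum_{K,i}x_Kx_i\otimes\Psi_{KJ}\,\theta_K\theta_J^{-1}\cdot\theta_is_{ij}\theta_j^{-1}=\psi(x_J)\sum_{i>n}x_i\otimes\theta_is_{ij}\theta_j^{-1}.$$
As $\psi(1)=1$, this shows that $\psi$ is a homomorphism. The case $J=\varnothing$ gives $c_{ij}\theta_i\theta_j^{-1}=\theta_is_{ij}\theta_j^{-1}$, that is,
$$c_{ij}=\theta_i(s_{ij})=a_{ij}+a_{i*}(Q_i-A_0)^{-1}a_{*j}.$$
Hence $\psi=\vp_{\widehat C}$, and $\widehat C$ is $\q$-right-quantum. By \eqref{minors}, its minors are $\Psi_{KJ}\theta_K\theta_J^{-1}$. The alternating sum of the principal ones is the right-hand side of \eqref{ratio}.
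\end{proof}

\section{Twisted tensor product analogue}\label{ttp}

Now let $Z$ be the generic Manin matrix for $U$, and let $H$ be the algebra generated by its entries. Any Manin matrix for $U$ can be substituted for $Z$ in an element $g=g(Z)$ of $H$.

The operators $f\mapsto f\circ M_{\delta\alpha}$, $f\mapsto fz_{\alpha\gamma}$ and $f\mapsto L_{\gamma\beta}\circ f$ come from commuting right actions of $\End(W)$, $H$ and $\End(W)^{\mathrm{op}}$. The operator $*z_{\delta\beta}$ is the $(\delta,\beta)$ entry of $MZL$, which is a Manin matrix by Lemma \ref{LMmanin}. Therefore $*$ is a right action of the algebra $\HH$.

\medskip

Restrict $L$ and $M$ to $W_1$, and write
$$L_{\gamma\beta}(x_i)=\sum_{i'}\lambda^{i'i}_{\gamma\beta}\,x_{i'},\qquad M_{\delta\alpha}(x_j)=\sum_{j'}\mu^{j'j}_{\delta\alpha}\,x_{j'}.$$
Then $ZL$ and $MZ$ are Manin matrices for $U$ over $H\otimes\End(W_1)^{\mathrm{op}}$ and $H\otimes\End(W_1)$. Define the \emph{shift operators} on $H$ by
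$$\Theta_{i'i}\,g=(i',i)\text{ entry of }g(ZL),\qquad\Theta'_{j'j}\,g=(j',j)\text{ entry of }g(MZ),$$
and extend them $\R$-linearly to $\HH$. Explicitly, $\Theta(1)=\Theta'(1)=I$ and
\begin{equation}\label{theta}
\begin{aligned}
\Theta_{i'i}\,z_{\delta\beta}&=\sum_\varepsilon z_{\delta\varepsilon}\lambda^{i'i}_{\varepsilon\beta},&\Theta_{i''i}(gg')&=\sum_{i'}\Theta_{i'i}(g)\,\Theta_{i''i'}(g'),\\
\Theta'_{j'j}\,z_{\delta\beta}&=\sum_\varepsilon\mu^{j'j}_{\delta\varepsilon}z_{\varepsilon\beta},&\Theta'_{j''j}(gg')&=\sum_{j'}\Theta'_{j''j'}(g)\,\Theta'_{j'j}(g').
\end{aligned}
\end{equation}
For $E=\Lambda$ both matrices are diagonal, with $\Theta_{ii}g=g(ZQ_i^{-1})$ and $\Theta'_{jj}g=g(Q_jZ)$.

\begin{lemma}\label{shift}
For $f\colon W_l\to W_k\otimes\HH$, $g\in\HH$ and high $i,j$,
$$(\rho_if)*g=\sum_{i'}\rho_{i'}(f*\Theta_{i'i}g),\qquad(f*g)\rho_j=\sum_{j'}(f\rho_{j'})*\Theta'_{j'j}g.$$
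\end{lemma}
\begin{proof}
Both formulas are clear for $g\in\R$. By \eqref{mult},
$$L_{\gamma\beta}\,\rho_i=\sum_{\varepsilon,i'}\lambda^{i'i}_{\varepsilon\beta}\,\rho_{i'}L_{\gamma\varepsilon},\qquad M_{\delta\alpha}\,\rho_j=\sum_{\varepsilon,j'}\mu^{j'j}_{\delta\varepsilon}\,\rho_{j'}M_{\varepsilon\alpha}.$$
Inserting these in \eqref{star} proves the formulas for $g=z_{\delta\beta}$. If they hold for $g$ and for $g'$ (and all $f$), then the product rules in \eqref{theta} give them for $gg'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\widetilde C=\Theta S(Z)\Theta'$. Its entries
$$\widetilde c_{ij}=\sum_{i',j'}\Theta_{ii'}\,s_{i'j'}(Z)\,\Theta'_{j'j}$$
are operators on $\HH$, with $s_{i'j'}(Z)$ acting by left multiplication. They raise the degree in the entries of $A$. For $g\in\HH$, Lemma \ref{shift} and \eqref{recur} give
\begin{align*}
(\Psi_k*g)\rho_j&=\sum_{j'}(\Psi_k\rho_{j'})*\Theta'_{j'j}g=\sum_{i',j'}(\rho_{i'}\Psi_{k-1})*\bigl(s_{i'j'}(Z)\,\Theta'_{j'j}g\bigr)\\
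&=\sum_i\rho_i\bigl(\Psi_{k-1}*\widetilde c_{ij}g\bigr).
\end{align*}
For $w\in W_k$, let $\psi(w)\in W_k\otimes\End(\HH)$ be the map $g\mapsto(\Psi_k*g)(w)$. Then $\psi(1)=1$, because $L=M=I$ on $W_0$. The computation above says that
$$\psi(wx_j)=\psi(w)\sum_ix_i\otimes\widetilde c_{ij}.$$
So $\widetilde C$ is a Manin matrix for $W$, and $\psi=\vp_{\widetilde C}$. Taking $g=1$, we obtain
$$\Det_W(I-\widetilde C)\,1=\sum_k(-1)^k\tr\Psi_k.$$
Set $Z=I$ and use \eqref{ratio}.
\end{proof}

\begin{exm}
For a twist that is not diagonalizable, the shifts produce derivatives. Let $n=1$, $m=3$, and let $E$ have the relations $x_i^2=0$ and
$$x_3x_2=-x_2x_3,\qquad x_2x_1=-x_1x_2,\qquad x_3x_1=-x_1(x_2+x_3).$$
Here $L=M^{-1}$ is the automorphism of $W$ with $x_2\mapsto x_2$ and $x_3\mapsto x_2+x_3$. Take $Z=I$ in \eqref{recur}, and put $s'_j=a_{31}(1-a_{11})^{-2}a_{1j}$. Since $L^p(x_3)=x_3+px_2$, we get
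$$\Psi(x_j)=x_2\otimes(s_{2j}+s'_j)+x_3\otimes s_{3j}.$$
Since $L$ fixes $x_2$ and $W_2$, we get $\Psi(x_2x_3)=\Psi(x_2)(x_2\otimes s_{23}+x_3\otimes s_{33})$. Therefore
$$(1-a_{11})^{-1}\Det_E(I-A)=(1-s_{22}-s'_2)(1-s_{33})-s_{32}s_{23}.$$
\end{exm}

\section{Necessity of the conditions}\label{nec}

\begin{proof}[Proof of Theorem \ref{sharp}]
Under (1), all $\theta_i$ coincide and $\widehat C=C$. So Theorem \ref{main} gives (2), (3) and (4).

For the other implications we pass to the $\q$-Cartier--Foata algebra, defined by
\begin{equation}\label{cf}
q_{kl}\,a_{jl}a_{ik}=q_{ij}\,a_{ik}a_{jl}\qquad(i\ne j).
\end{equation}
These relations imply \eqref{rq}. They say that letters from different rows commute up to a non-zero scalar, and they impose nothing within a row. So the words with weakly increasing row indices form a basis. To \emph{keep} some letters will mean to set all the others to $0$, which is a homomorphism. Fix a low $\beta$ and distinct high $i,j$. We must show that $q_{\beta i}=q_{\beta j}$.

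Assume (2). We may take $i<j$. Keep $a_{ji},a_{i\beta},a_{\beta j}$. The only non-zero entries of $C$ are then $c_{ji}=a_{ji}$ and $c_{ij}=q_{\beta i}^{-1}a_{i\beta}a_{\beta j}$, so
\begin{align*}
\Det_\q(I-C)&=1-q_{ij}^{-1}q_{\beta i}^{-1}\,a_{ji}a_{i\beta}a_{\beta j},\\
\Det_\q(I-\widehat C)&=1-q_{ij}^{-1}q_{\beta j}^{-1}\,a_{ji}a_{i\beta}a_{\beta j}.
\end{align*}
By Theorem \ref{main} these are equal, and hence $q_{\beta i}=q_{\beta j}$. (This is the example of \cite[\S9]{kon}.)

Next, let $B$ be any $\q$-right-quantum matrix with $b_{kl}=a_{kl}+(\text{terms of degree}\ge2)$. Let $\kappa_k$ be the coefficient of $a_{j\beta}a_{\beta j}$ in $b_{kk}$, modulo \eqref{cf}. We claim that
\begin{equation}\label{kappa}
\kappa_k=0\quad(k\ne j),\qquad\qquad\kappa_j(q_{\beta i}-q_{\beta j})=0.
\end{equation}
For the first claim, keep $a_{jk},a_{j\beta},a_{\beta j}$. In $b_{jk}b_{kk}=q_{kj}b_{kk}b_{jk}$, the terms that contain each of these letters exactly once give
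$$\kappa_k\,a_{jk}a_{j\beta}a_{\beta j}=q_{kj}\kappa_k\,a_{j\beta}a_{\beta j}a_{jk}.$$
The letters of row $j$ occur in opposite orders in the two words. So the words are linearly independent, and $\kappa_k=0$. For the second claim, keep $a_{ij},a_{j\beta},a_{\beta j}$. In the same way, $b_{ij}b_{jj}=q_{ji}b_{jj}b_{ij}$ gives
$$\kappa_j\,a_{ij}a_{j\beta}a_{\beta j}=q_{ji}\kappa_j\,a_{j\beta}a_{\beta j}a_{ij}.$$
By \eqref{cf}, the left-hand side is $q_{\beta i}q_{\beta j}^{-1}$ times the right-hand side. This proves \eqref{kappa}.

Under (3), take $B=C$, for which $\kappa_j=q_{\beta j}^{-1}$. Under (4), keep only $a_{j\beta}$ and $a_{\beta j}$. The left-hand side of \eqref{plain} becomes $1-q_{\beta j}^{-1}a_{j\beta}a_{\beta j}$, and the entries of $B$ have no linear terms. Comparing terms of degree $2$ gives $\sum_k\kappa_k=q_{\beta j}^{-1}$, so again $\kappa_j\ne0$. In both cases \eqref{kappa} yields $q_{\beta i}=q_{\beta j}$.
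\end{proof}

If $A$ is block-diagonal, then $S(Z)=A_1$. This does not involve $Z$, so the shifts have no effect and Theorem \ref{general} reduces to
\begin{equation}\label{block}
\Det_E(I-A)=\Det_U(I-A_0)\cdot\Det_W(I-A_1).
\end{equation}
This special case already forces our hypothesis on $E$.

\begin{prop}\label{converse}
A bigraded algebra $E$ is a twisted tensor product if and only if every block-diagonal Manin matrix for $E$ satisfies both \eqref{block} and the same identity with the two factors interchanged.
\end{prop}
\begin{proof}
The definition of a twisted tensor product is symmetric in $U$ and $W$, so Theorem \ref{general} gives both identities. For the converse it suffices, by the same symmetry, to deduce from \eqref{block} that $U\otimes W\to E$ is bijective.

Take $A_0=sI$ and $A_1=tI$ over $\C[[s,t]]$. Then \eqref{block} says that the component of $E$ of bidegree $(p,k)$ has dimension $\dim U_p\cdot\dim W_k$.

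Suppose that $\sum_{\alpha,\,i>n}\kappa_{\alpha i}x_\alpha x_i=0$ in $E$, with $\kappa_{\beta j}=1$ for some $\beta,j$. Let $\R$ have the basis $1,y_1,\ldots,y_m,y$, where $\deg y_h=1$ and $\deg y=2$. Put $y_\alpha y_i=\kappa_{\alpha i}y$ for high $i$, and let all other products of basis elements of positive degree be zero. Define a block-diagonal matrix $A$ by
$$x_\beta\longmapsto\sum_\alpha x_\alpha\otimes y_\alpha,\qquad x_j\longmapsto\sum_{i>n}x_i\otimes y_i,$$
with the other generators sent to $0$. The product of the images of any two generators vanishes. So $A$ is a Manin matrix and $\Det_E(I-A)=1-y_\beta-y_j$. The right-hand side of \eqref{block} is $(1-y_\beta)(1-y_j)=1-y_\beta-y_j+y$, a contradiction.

Hence $U_1\otimes W_1\to E$ is injective. By the dimension count, its image is the whole component of bidegree $(1,1)$, so $W_1U_1\subseteq U_1W_1$. It follows that $E=UW$, and the dimension count now gives bijectivity.
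\end{proof}

\section{Final remarks}\label{final}

\subsection{}
Sylvester's identity was extended to quasideterminants by Gelfand and Retakh \cite{gr}, and to quantum matrices by Krob and Leclerc \cite{kl}. For super versions see \cite{mr,jlz2}. The closest result on arbitrary parameters is \cite[Theorem 3.7]{jlz}. When its row and column parameters agree, the determinant identity there takes the form
\begin{equation}\label{homog}
\Det_\q A=\Det_\q A_0\cdot\Det_\q\bigl(a_{ij}-a_{i*}A_0^{-1}a_{*j}\bigr)_{i,j>n}.
\end{equation}

This is the leading term of our recursion. Indeed, for $E=\Lambda$ and $Z=I$ the equations \eqref{GF} are polynomial identities, and no low column occurs twice in a word of $F_h$ or $G_h$. Mark with a bar the terms in which every low column occurs. Since \eqref{rq} is homogeneous in each column, \eqref{GF} gives
$$0=\sum_h\bar F_ha_{h\beta},\qquad\bar G_j=\sum_h\bar F_ha_{hj}\quad(j>n).$$
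Over any algebra in which $A_0$ is invertible, we may eliminate the $\bar F_\beta$ and get $\bar G_j=\sum_{i>n}\bar F_i\,(a_{ij}-a_{i*}A_0^{-1}a_{*j})$. Iterating this gives \eqref{homog}. No shifts are visible in the leading term.

\subsection{}
Several of the ingredients are known. The case $m=n+1$ of Theorem \ref{main}, and with it the matrices $Q_i$, is essentially the inverse matrix formula of \cite[Proposition 8.1]{kp} and \cite[\S9]{kon}. The shifts in Theorem \ref{main} reflect the rescaling of words in the ``$1=q$'' principle of Foata and Han \cite{fh} and in its multiparameter version \cite{kp}. That principle suggests another route to Theorem \ref{main}, but it applies only to diagonal twists.

Shift operators are used to produce Manin matrices from Yangians in \cite{cf}, and from dynamical $R$-matrices in \cite{rst}. The view of $\Det_\q(I-A)$ as an alternating sum of traces is the one taken by Hai and Lorenz \cite{hl} in their master theorem for Koszul algebras. Carrying a letter around a trace, as in Lemma \ref{cyc}, is the device of Gaudin's proof of Wick's theorem \cite{gaudin}.

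\subsection{}
Two situations are not covered. If $U\otimes W\to E$ is bijective but $W\otimes U\to E$ is not, as happens when a parameter degenerates to $0$ or $\infty$, then Lemma \ref{cyc} still holds but $M$ is not defined. We also do not treat algebras that are not bigraded, such as the Jordan plane. We do not know the right general form of Sylvester's identity in either case.

\end{document}
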